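\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\dM}{{\partial M}}

\title{Prescribed Ricci curvature near the boundary without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be an $n$-manifold with compact boundary, and let $T$ be a smooth symmetric $(0,2)$-tensor such that $T$ and its restriction to $\dM$ are nondegenerate. We prove that, if $n\ge4$, every Riemannian metric on $\dM$ is induced by a solution of $\Ric(G)=T$ defined on a neighborhood of the whole boundary. For $n=3$, this holds when $T$ is positive-definite and may fail when $T$ is negative-definite. We also study the problem in which the second fundamental form is prescribed as well. One explicit inequality is necessary for its solvability. It is sufficient for data analytic along the boundary and, up to an arbitrarily small error, for smooth data. The solution is unique. The paper ends with examples that explain the assumptions.
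\end{abstract}

\section{Introduction}

This paper is about the equation
\begin{align}\label{PRC}
\Ric(G)=T,
\end{align}
in which $T$ is a given symmetric $(0,2)$-tensor on an $n$-dimensional manifold $M$ and $G$ is an unknown Riemannian metric. Let us first recall what is known. D.~DeTurck proved in~\cite{D81} that~\eqref{PRC} can be solved near any interior point where $T$ is nondegenerate; see also~\cite[Chapter~5]{Besse}. On closed manifolds there are obstructions, found by R.~Hamilton~\cite{H84} and by D.~DeTurck and N.~Koiso~\cite{DK84}. The Cauchy problem for Lorentz metrics, which is hyperbolic, was treated in~\cite{D83}.

When $M$ has a boundary, it is natural to supplement~\eqref{PRC} with the Dirichlet condition $G_\dM=R$ or with the Cauchy conditions
\begin{align}\label{BC}
G_\dM=R,\qquad\II(G)=S.
\end{align}
We write $G_\dM$ for the induced metric and $\II(G)$ for the second fundamental form. A.~Pulemotov asked in~\cite{P13} whether such problems can be solved near a boundary point. He settled the question for tensors and metrics of type~$\mathcal A$, that is, diagonal ones whose components depend only on the coordinate transverse to $\dM$. In that class, provided the transverse component of $T$ does not vanish, problem~\eqref{PRC}--\eqref{BC} is solvable precisely when a certain number is positive, and the solution is unique. His later paper~\cite{P16} extends this to a class of cohomogeneity one manifolds and solves the Dirichlet problem there, near $\dM$ for all invariant $R$ and globally under further assumptions. L.~Verdiani and W.~Ziller~\cite{VZ} consider initial data on a singular orbit. All these works reduce~\eqref{PRC} to ordinary differential equations. The only existence theorem for a Riemannian boundary-value problem for~\eqref{PRC} without symmetry that we know of is due to E.~Delay~\cite{Delay}. It prescribes the conformal class and the mean curvature of $\dM$ and is global on $M$, but the data must be close to those of an Einstein metric satisfying spectral conditions.

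We assume neither symmetry nor closeness to a known solution. Our hypothesis is that $T$ and its restriction to the tangent bundle of $\dM$ are nondegenerate at boundary points. Every definite tensor satisfies it.

Section~\ref{sec_Cauchy} deals with the Cauchy problem. We attach to the data an explicit function $\Lambda(T,R,S)$ on $\dM$. The inequality $\Lambda>0$ is necessary for solvability (Theorem~\ref{thm_nec}). It is locally sufficient if the data are analytic in the directions tangent to the boundary (Theorem~\ref{thm_an}). Solutions are unique among all metrics (Theorem~\ref{thm_uniq}). For nondegenerate $T$, these three statements contain the main theorems of~\cite{P13}. Their proofs adapt familiar arguments; compare~\cite{D83} and, for Einstein metrics, \cite{AMM,AH,Biq}.

Our main results concern data that are merely smooth. Suppose $\dM$ is compact and $n\ge3$. The Cauchy problem then has no solution for generic $S$ (Proposition~\ref{prop_meagre}). Nevertheless, Theorem~\ref{thm_smooth} shows that every pair $(R,S)$ with $\Lambda>0$ is a $C^\infty$ limit of Cauchy data of exact solutions of~\eqref{PRC}, each defined near all of $\dM$. If $(\tr_RS)R-S$ is definite, these solutions can be chosen to induce $R$ exactly. In Section~\ref{sec_Dir}, we combine this with a convex integration argument and obtain Theorem~\ref{thm_Dir}: \emph{if $n\ge4$, the Dirichlet problem for~\eqref{PRC} is solvable near $\dM$ for every Riemannian metric $R$}. The same is true for $n=3$ if $T$ is positive in the direction $T$-orthogonal to the boundary.

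Section~\ref{sec_ex} shows that this sign condition and both nondegeneracy assumptions are needed. We point out that~\cite{P13,P16} admit some degenerate tensors, which our theorems do not cover. Example~\ref{ex_deg} demonstrates that the weaker assumption made there does not suffice in the absence of symmetry.

\section{Constraints and gauge near the boundary}\label{sec_prelim}

Let $M$ be a smooth manifold of dimension $n\ge2$ with boundary, and put $m=n-1$. This section fixes the notation and contains four lemmas. All $(0,2)$-tensors are symmetric, and tensors are smooth up to the boundary unless we say otherwise. We fix a collar of $\dM$ with coordinate $r\ge0$ and use charts $(r,q_1,\ldots,q_m)$ adapted to it. The index $0$ refers to $r$. The notation $O(r^\infty)$ means vanishing to infinite order on $\dM$, and $\Delta=\tr\nabla^2$.

Given a metric $G$, let $\nu_G$ be the outward unit normal. Set $\II(G)(X,Y)=G(\nabla_X\nu_G,Y)$ and $H(G)=\tr_{G_\dM}\II(G)$. Throughout, $R$ is a Riemannian metric on $\dM$, $S$ is a $(0,2)$-tensor on $\dM$, and
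\[
\omega=\Div_RS-d\tr_RS.
\]
If $G$ satisfies~\eqref{BC}, the Codazzi and Gauss equations say that
\begin{align}\label{constraints}
T(\nu,X)&=\omega(X)\qquad\text{for all $X$ tangent to $\dM$},\notag\\
T(\nu,\nu)-\tr_RT_\dM&=(\tr_RS)^2-|S|_R^2-\Scal(R)
\end{align}
hold with $T=\Ric(G)$ and $\nu=\nu_G$. Here, $T_\dM$ is the restriction of $T$ to vectors tangent to $\dM$.

We call a $(0,2)$-tensor $T$ \emph{regular} at $o\in\dM$ if both $T$ and $T_\dM$ are nondegenerate at $o$. There is then a unique outward vector $N$ that is $T$-orthogonal to $\dM$ and for which
\[
\sigma=T(N,N)\in\{1,-1\}.
\]
The sign $\sigma$ is locally constant. Wherever $T$ is regular, define
\begin{align}\label{Lambda}
\Lambda(T,R,S)=\sigma\big(\tr_RT_\dM-\Scal(R)+(\tr_RS)^2-|S|_R^2-T_\dM^{-1}(\omega,\omega)\big).
\end{align}

\begin{lemma}\label{lem_normal}
Let $T$ be regular on $\dM$. An outward transverse vector field $\nu$ satisfying~\eqref{constraints} exists if and only if $\Lambda(T,R,S)>0$. It is unique and given by
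\begin{align}\label{normal}
\nu=\sqrt{\Lambda(T,R,S)}\,N+T_\dM^{-1}\omega.
\end{align}
\end{lemma}

\begin{proof}
Write $\nu=aN+X$ with $a>0$ and $X$ tangent to $\dM$. The first equation in~\eqref{constraints} means that $X=T_\dM^{-1}\omega$. The second then becomes $a^2=\Lambda$.
\end{proof}

Next we recall DeTurck's gauge. A nondegenerate tensor $T$ has a Levi-Civita connection, so we may define
\begin{align*}
W(G,T)^c&=G^{ab}\big(\Gamma(G)_{ab}^c-\Gamma(T)_{ab}^c\big),\\
E(G,T)&=\Ric(G)-T-\tfrac12\mathcal L_{W(G,T)}G.
\end{align*}
The standard computation gives
\begin{align}\label{E_coord}
E(G,T)_{ab}=-\tfrac12G^{cd}\partial_c\partial_dG_{ab}+\mathcal F_{ab},
\end{align}
where $\mathcal F$ is a polynomial in $G$, $G^{-1}$, $\partial G$, $T$, $T^{-1}$, $\partial T$ and $\partial^2T$. Let $\beta_GK=\Div_GK-\frac12d\tr_GK$ be the Bianchi operator. For a vector field $Z$, put
\[
J_{G,T}Z=\Delta Z^\flat+\Ric(G)(Z,\cdot)-2T(Z,\cdot).
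\]
Commuting derivatives, we have
\begin{align}\label{beta_Lie}
\beta_G(\mathcal L_ZG)=\Delta Z^\flat+\Ric(G)(Z,\cdot).
\end{align}
The following lemma is well known. It expresses the fact that the identity map from $(M,G)$ to $(M,\Ric(G))$ is harmonic; see~\cite{H84,DK84}.

\begin{lemma}\label{lem_Bianchi}
If $T$ is nondegenerate and $W=W(G,T)$, then
\begin{align}\label{Bianchi}
\beta_G(\Ric(G)-T)=T(W,\cdot),\qquad J_{G,T}W=-2\beta_GE(G,T).
\end{align}
In particular, $\Ric(G)=T$ if and only if $W$ and $E(G,T)$ both vanish.
\end{lemma}

\begin{proof}
With $C=\Gamma(G)-\Gamma(T)$, we have $\nabla_aT_{bc}=-C_{ab}^dT_{dc}-C_{ac}^dT_{bd}$. Hence $G^{ab}(\nabla_aT_{bc}-\frac12\nabla_cT_{ab})=-W^dT_{dc}$. Since $\beta_G\Ric(G)=0$, the first identity follows. The second is a consequence of the first and~\eqref{beta_Lie}.
\end{proof}

We now convert~\eqref{BC} into initial data for $E(G,T)=0$, as one does in general relativity; cf.~\cite{D83}.

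\begin{lemma}\label{lem_jet}
Suppose $T$ is regular and $\Lambda(T,R,S)>0$ on $\dM$. Define $\nu$ by~\eqref{normal}. There is exactly one choice of $G$ and $\partial_rG$ along $\dM$ for which
\begin{align}\label{jet}
G_\dM=R,\quad\nu_G=\nu,\quad\II(G)=S,\quad W(G,T)=0\qquad\text{on }\dM.
\end{align}
If $G$ satisfies~\eqref{jet} and $E(G,T)=0$ on $\dM$, then $\nabla W(G,T)=0$ on $\dM$.
\end{lemma}

\begin{proof}
The first two conditions determine a positive-definite $G$ along $\dM$. Adding $rK$ to $G$ changes the boundary values of $\II(G)$ and $W^\flat$ by
\[
\tfrac12\nu(r)K_\dM\qquad\text{and}\qquad\nu(r)\big(K(\nu,\cdot)-\tfrac12(\tr_GK)\nu^\flat\big).
\]
This pair depends on $K$ through a linear isomorphism, which proves the first claim.

For the second, put $K=\Ric(G)-T$. On $\dM$, we have $K=\frac12\mathcal L_WG$ and $W=0$. Therefore, $K_\dM=0$, $K(\nu,\nu)=G(\nabla_\nu W,\nu)$, and $K(\nu,X)=\frac12G(\nabla_\nu W,X)$ for tangent $X$. Both $T$ and $\Ric(G)$ satisfy~\eqref{constraints}. Subtracting, we find $K(\nu,X)=0$ and $K(\nu,\nu)=\tr_RK_\dM=0$. Thus $\nabla_\nu W=0$.
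\end{proof}

Note that these initial data are obtained from $T$, $R$, $S$ and their derivatives by rational operations and square roots of positive functions.

\begin{lemma}\label{lem_formal}
Under the assumptions of Lemma~\ref{lem_jet}, there is a metric $G$ near $\dM$ satisfying~\eqref{BC} and $\Ric(G)-T=O(r^\infty)$. Its Taylor series in $r$ is uniquely determined. If $T$, $R$ and $S$ depend smoothly on a parameter, $G$ can be chosen to do so too.
\end{lemma}

\begin{proof}
Start with the data~\eqref{jet}. Since $G^{00}>0$ in~\eqref{E_coord}, the requirement $E(G,T)=O(r^\infty)$ determines $\partial_r^2G,\partial_r^3G,\ldots$ on $\dM$ recursively. Borel's lemma, with a parameter if necessary, produces a metric with these derivatives. Lemmas~\ref{lem_Bianchi} and~\ref{lem_jet} show that $J_{G,T}W=O(r^\infty)$ and that $W$ and $\nabla W$ vanish on $\dM$. The same recursion now gives $W=O(r^\infty)$, whence $\Ric(G)-T=O(r^\infty)$. Conversely, any metric with the stated properties satisfies~\eqref{jet} and $E(G,T)=O(r^\infty)$ by Lemmas~\ref{lem_normal} and~\ref{lem_Bianchi}.
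\end{proof}

We will also need unique continuation in the following form. Let $v$ be a smooth tensor field on a connected Riemannian manifold with boundary such that $|\Delta v|\le C(|v|+|\nabla v|)$ locally. If $v$ and $\nabla v$ vanish on a nonempty open subset of the boundary, then $v=0$. This is N.~Aronszajn's theorem~\cite{Ar}, applied after extending $v$ by zero across that subset.

\section{The Cauchy problem}\label{sec_Cauchy}

We address three questions about problem~\eqref{PRC}--\eqref{BC}:
\begin{enumerate}
\item Which condition must the data satisfy?
\item To what extent is this condition sufficient?
\item Do the data determine the solution?
\end{enumerate}

\begin{theorem}\label{thm_nec}
Let $T$ be regular on $\dM$. If $G$ satisfies~\eqref{PRC} and~\eqref{BC}, then $\Lambda(T,R,S)>0$, and $\nu_G$ is given by~\eqref{normal}.
\end{theorem}

\begin{proof}
The field $\nu_G$ satisfies~\eqref{constraints}, so Lemma~\ref{lem_normal} applies.
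\end{proof}

Say that the data are \emph{tangentially analytic} at $o\in\dM$ if, in some chart $(r,q)$ centered at $o$, the tensors $R$ and $S$ are real analytic and the components of $T$ extend to smooth functions on $[0,r_0)\times\Omega$ that are holomorphic in $q\in\Omega$. Here, $\Omega$ is a neighborhood of $0$ in $\mathbb C^m$. No analyticity in $r$ is required.

\begin{theorem}\label{thm_an}
Suppose $T$ is regular at $o$, the data are tangentially analytic at $o$, and $\Lambda(T,R,S)>0$ at $o$. Then~\eqref{PRC}--\eqref{BC} has a smooth solution near~$o$.
\end{theorem}

\begin{proof}
By~\eqref{E_coord}, the equation $E(G,T)=0$ can be written as a system
\[
\partial_rU=\sum_{i=1}^mA_i(r,q,U)\,\partial_{q_i}U+B(r,q,U)
\]
for $U=(G,\partial_rG,\partial_qG)$. The coefficients are smooth, and they are holomorphic in $(q,U)$. The initial data from Lemma~\ref{lem_jet} are analytic. M.~Nagumo's version of the Cauchy--Kovalevskaya theorem~\cite{Nag,Nis} states that such a problem, even with coefficients only continuous in $r$, has a unique local solution that is $C^1$ in $r$ and holomorphic in $q$. The solution is real for real $q$ by uniqueness. It is smooth, as one sees by differentiating the system and using Cauchy's formula in $q$. According to Lemmas~\ref{lem_Bianchi} and~\ref{lem_jet}, the field $W=W(G,T)$ solves $J_{G,T}W=0$ with zero Cauchy data. Unique continuation gives $W=0$, and so $\Ric(G)=T$.
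\end{proof}

We come to our first main result.

\begin{theorem}\label{thm_smooth}
Let $n\ge3$, and let $\dM$ be compact. Suppose $T$ is regular and $\Lambda(T,R,S)>0$ on $\dM$. Fix $k\in\mathbb N$ and $\eta>0$.
\begin{enumerate}
\item There is a smooth metric $G$ on a neighborhood of $\dM$ such that $\Ric(G)=T$, the metric $G_\dM$ is conformal to $R$, $H(G)=\tr_RS$, and
\begin{align}\label{close}
\|G_\dM-R\|_{C^k}+\|\II(G)-S\|_{C^k}<\eta.
\end{align}
\item If $(\tr_RS)R-S$ is definite at every point, there is a smooth metric $G$ on a neighborhood of $\dM$ such that $\Ric(G)=T$, $G_\dM=R$, and~\eqref{close} holds.
\end{enumerate}
\end{theorem}

The neighborhood may depend on $k$ and $\eta$. Before giving the proof, we describe the boundary conditions it uses. For a metric $G$, define the function $u=u(G)$ and the $R$-trace-free tensor $\mathcal C(G)$ on $\dM$ by
\[
e^{2u}=\tfrac1m\tr_RG_\dM,\qquad\mathcal C(G)=G_\dM-e^{2u}R.
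\]
Set
\begin{align*}
\mathcal B_1(G)&=H(G)-\tr_RS,\\
\mathcal B_2(G)&=e^{2u}\big(H(G)^2-|\II(G)|_{G_\dM}^2+\tr_{G_\dM}T_\dM-T(\nu_G,\nu_G)\big)-\Scal(R)+u.
\end{align*}
In part $i$ of the theorem, we will solve the problem
\begin{align}\label{BVP}
E(G,T)=0,\qquad W(G,T)|_\dM=0,\qquad\mathcal C(G)=0,\qquad\mathcal B_i(G)=0.
\end{align}
For $i=1$, these are the boundary conditions of M.~Anderson~\cite{A08}, also used in~\cite{Delay}. Anderson observed that, because of the Gauss equation, the Dirichlet condition $G_\dM=R$ is not elliptic. The equation $\mathcal B_2(G)=0$ is an elliptic substitute for $u=0$. It will imply $u=0$ once we know that $\Ric(G)=T$.

\begin{lemma}\label{lem_ell}
Let $n\ge3$ and $\mathcal C(G)=0$. If $i=2$, assume that $H(G)G_\dM-\II(G)$ is definite. Then the linearization of~\eqref{BVP} at $G$ is an elliptic boundary-value problem, i.e., it satisfies the complementing condition.
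\end{lemma}

\begin{proof}
There are $n+\big(\frac{m(m+1)}2-1\big)+1=\frac{n(n+1)}2$ boundary conditions, as many as unknowns. Choose coordinates in which $G$ is Euclidean at a given boundary point, and let $h$ be the variation of $G$. The principal parts of the linearizations of $E$, $W^\flat$ and $\mathcal C$ are $-\frac12\Delta h$, $\beta_Gh$ and the trace-free part of $h_\dM$. That of $\mathcal B_i$ is a nonzero multiple of
\[
\sum_{j,l=1}^mP_{jl}\,(\partial_0h_{jl}-2\partial_jh_{0l}),
\]
where $P=G_\dM$ if $i=1$ and $P=H(G)G_\dM-\II(G)$ if $i=2$.

Suppose $h=\hat h\exp(\sqrt{-1}\,\xi\cdot q-r)$ satisfies the principal boundary conditions, where $\xi\in\mathbb R^m$ is a unit vector and $\hat h$ is a constant complex matrix. We must show that $\hat h=0$. The trace-free condition gives $\hat h_{jl}=c\,\delta_{jl}$. Put $a=\hat h_{00}$. The tangential and normal components of $\beta_Gh=0$ read
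\[
\hat h_{0j}=\sqrt{-1}\,\xi_j\Big(c-\frac{a+mc}2\Big),\qquad
-a+\sqrt{-1}\sum_j\xi_j\hat h_{0j}+\frac{a+mc}2=0.
\]
Substitution yields $(m-1)c=0$. Hence $c=0$ and $\hat h_{0j}=-\sqrt{-1}\,a\xi_j/2$. The last boundary condition becomes $aP(\xi,\xi)=0$, so $a=0$.
\end{proof}

Denote by $M_\delta$ the closed collar $\{0\le r\le\delta\}$ of the compact boundary.

\begin{lemma}\label{lem_reg}
Let $T$ be smooth and nondegenerate on $M_\delta$. Suppose a metric $G\in C^3(M_\delta)$ solves~\eqref{BVP} and satisfies the assumptions of Lemma~\ref{lem_ell}. Then $G$ is smooth on $M_{\delta/2}$. If $i=1$, each norm $\|G\|_{C^l(M_{\delta/2})}$ is bounded in terms of $l$, $\delta$, $T$, $R$, $\tr_RS$ and an upper bound for $\|G\|_{C^3(M_\delta)}+\|G^{-1}\|_{C^0(M_\delta)}$.
\end{lemma}

\begin{proof}
This is the usual bootstrap. Assume $G\in C^{l,\alpha}$ with $l\ge2$ and $\alpha\in(0,1)$. In a boundary chart, the tangential difference quotients of $G$ solve linear problems whose principal coefficients converge uniformly to those in Lemma~\ref{lem_ell}. The coefficients and right-hand sides are bounded in $C^{l-2,\alpha}$ for the interior equation, in $C^{l-1,\alpha}$ for the first-order boundary conditions, and in $C^{l,\alpha}$ for the condition of order zero. The local Schauder estimates of~\cite{ADN} bound the quotients in $C^{l,\alpha}$ on a smaller set. Solving~\eqref{E_coord} for $\partial_r^2G$, we obtain a $C^{l+1,\alpha}$ bound for $G$. Interior points are treated in the same way. If $i=1$, the complementing condition holds uniformly as the values of $G$ range over a compact set of positive-definite matrices. This gives the last assertion.
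\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_smooth}]
We treat both parts at once, with $i\in\{1,2\}$ denoting the part. The plan is to perturb a formal solution on a fixed collar. The linearized problem may have a cokernel, and we remove it by allowing $T$ to change away from $\dM$.

\smallskip\noindent\emph{Step 1: the collar.}
Let $G_0$ be given by Lemma~\ref{lem_formal}, and put $T_0=\Ric(G_0)$. Then $T-T_0=O(r^\infty)$. Write $\mu(G)$ for the first Dirichlet eigenvalue of $-\Delta$ on functions on $(M_\epsilon,G)$. Since $\mu(G_0)\to\infty$ as $\epsilon\to0$, we can fix $\epsilon$ so that $T_0$ is nondegenerate on $M_\epsilon$ and
\begin{align}\label{Poincare}
\mu(G)>\sup_{M_\epsilon}|\Ric(G)-2\tilde T|_G
\end{align}
for $(G,\tilde T)=(G_0,T_0)$. The inequality persists for all pairs $C^2$-close to this one. For such pairs, if $J_{G,\tilde T}Z=0$ and $Z=0$ on $\partial M_\epsilon$, then
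\[
\mu(G)\int|Z|^2\le\int|\nabla Z|^2=\int(\Ric(G)-2\tilde T)(Z,Z),
\]
and so $Z=0$. In particular, the Dirichlet problem for the formally self-adjoint operator $J_{G_0,T_0}$ is uniquely solvable.

Choose a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\chi_\delta=\chi(r/\delta)$. By Taylor's formula,
\begin{align}\label{cutoff}
K=O(r^\infty)\quad\Longrightarrow\quad\chi_\delta K\to0\ \text{ in }C^\infty(M_\epsilon)\ \text{ as }\delta\to0.
\end{align}

\smallskip\noindent\emph{Step 2: the map.}
Fix an integer $s>\frac n2+k+4$. Let $\mathcal X$ be the Sobolev space of $H^s$ symmetric $(0,2)$-tensors on $M_\epsilon$. For $(G,\tilde T)\in\mathcal X\times\mathcal X$ near $(G_0,T_0)$, define
\[
\Phi(G,\tilde T)=\big(E(G,\tilde T),\,W(G,\tilde T)|_{\partial M_\epsilon},\,\mathcal C(G),\,\mathcal B_i(G)\big).
\]
The second entry is taken on both ends of the collar. The last two are taken only on $\dM$, and $\mathcal B_2$ is always formed with the original $T$. The target is
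\[
\mathcal Y=H^{s-2}(M_\epsilon)\times H^{s-3/2}(\partial M_\epsilon)\times H^{s-1/2}(\dM)\times H^{s-3/2}(\dM).
\]
Its factors consist of symmetric tensors, sections of the tangent bundle of $M$, $R$-trace-free symmetric tensors, and functions. The Sobolev exponents exceed half the respective dimensions, so $\Phi$ is smooth. Lemma~\ref{lem_Bianchi} and the Gauss equation give $\Phi(G_0,T_0)=0$. Let $L(h,\tau)$ be the derivative of $\Phi$ at this point. Primes will also denote derivatives at this point.

Supplement $h\mapsto L(h,0)$ with two boundary operators on $\{r=\epsilon\}$: the trace-free part of the restriction of $h$, and the linearized mean curvature. By Lemma~\ref{lem_ell}, used with $i=1$ on that end, we obtain an elliptic boundary-value problem with smooth coefficients on the compact manifold $M_\epsilon$. Such a problem defines a Fredholm operator~\cite[Theorem~20.1.2]{Hor}. Discarding the added components, we see that $L(\mathcal X\times\{0\})$ has finite codimension in $\mathcal Y$. Being the range of a bounded operator, it is then closed.

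\smallskip\noindent\emph{Step 3: every smooth $(F,w,a,b)\in\mathcal Y$ equals $L(h,\tau)$ for some smooth $h$ and $\tau$ with $\tau=O(r^\infty)$.}
Let $Z$ solve
\[
J_{G_0,T_0}Z=-2\beta_{G_0}F,\qquad Z|_{\partial M_\epsilon}=w,
\]
and put $F_1=F+\frac12\mathcal L_ZG_0$. Formula~\eqref{beta_Lie} gives $\beta_{G_0}F_1=T_0(Z,\cdot)$. For a function $v$ and a tensor $\dot S$ on $\dM$, to be chosen shortly, consider
\[
T_t=T_0+tF_1,\qquad R_t=R+t(a+2vR),\qquad S_t=S+t\dot S.
\]
When $|t|$ is small, $T_t$ is regular and $\Lambda(T_t,R_t,S_t)>0$. Lemma~\ref{lem_formal} provides a smooth family $G_t$ with Cauchy data $(R_t,S_t)$ and $\Ric(G_t)-T_t=O(r^\infty)$. Its member at $t=0$ has the same Taylor series as $G_0$. After extending the family to $M_\epsilon$ and adding a fixed $O(r^\infty)$ tensor, we may assume this member is $G_0$. Define
\[
h=\partial_tG_t|_{t=0},\qquad\tau=\Ric'(h)-F_1.
\]
Then $\tau=O(r^\infty)$. Linearizing the first identity in~\eqref{Bianchi}, we get
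\[
T_0(W'(h,\tau),\cdot)=\beta_{G_0}(\Ric'(h)-\tau)=\beta_{G_0}F_1=T_0(Z,\cdot).
\]
Thus $W'(h,\tau)=Z$ and $E'(h,\tau)=F_1-\frac12\mathcal L_ZG_0=F$. Clearly, $\mathcal C'(h)=a$. It remains to arrange that $\mathcal B_i'(h)=b$.

If $i=1$, take $v=0$. Then $\mathcal B_1'(h)=\tr_R\dot S-\langle a,S\rangle_R$, and we choose $\dot S=\frac1m(b+\langle a,S\rangle_R)R$. If $i=2$, take $\dot S=0$. Since $\Ric(G_t)=T+tF_1$ on $\dM$, the Gauss equation yields
\[
\mathcal B_2(G_t)=e^{2u_t}\big(\Scal(R_t)+tF_1(\nu_{G_t},\nu_{G_t})-t\tr_{R_t}(F_1)_\dM\big)-\Scal(R)+u_t,
\]
where $e^{2u_t}=1+2tv$. Recall that
\begin{align}\label{conf}
e^{2u}\Scal(e^{2u}R)=\Scal(R)-2(m-1)\Delta_Ru-(m-1)(m-2)|du|_R^2.
\end{align}
It follows that
\[
\mathcal B_2'(h)=-2(m-1)\Delta_Rv+v+D\Scal_R(a)+F_1(\nu_{G_0},\nu_{G_0})-\tr_R(F_1)_\dM.
\]
The last three terms do not involve $v$, and $1-2(m-1)\Delta_R$ is invertible on $C^\infty(\dM)$. So a suitable $v$ exists.

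\smallskip\noindent\emph{Step 4: surjectivity.}
Let $\mathcal X_\delta\subset\mathcal X$ be the closed subspace of tensors vanishing on $M_\delta$, and let $\mathcal Y_\delta=L(\mathcal X\times\mathcal X_\delta)$. Each $\mathcal Y_\delta$ contains the closed subspace of finite codimension found in Step~2. Therefore, the spaces $\mathcal Y_\delta$ are closed and, since they grow as $\delta$ decreases, there is $\delta_0\in(0,\epsilon)$ with $\mathcal Y_\delta=\mathcal Y_{\delta_0}$ for all $\delta\le\delta_0$. For $h$ and $\tau$ as in Step~3, formula~\eqref{cutoff} gives
\[
L(h,\tau)=\lim_{\delta\to0}L\big(h,(1-\chi_\delta)\tau\big)\in\mathcal Y_{\delta_0}.
\]
Thus $\mathcal Y_{\delta_0}$ contains all smooth elements of $\mathcal Y$. These are dense, so $\mathcal Y_{\delta_0}=\mathcal Y$.

\smallskip\noindent\emph{Step 5: the solution.}
Apply the implicit function theorem on the orthogonal complement of the kernel of $L$ in $\mathcal X\times\mathcal X_{\delta_0}$. For every small $\theta\in\mathcal X$, we obtain $(h,\tau)\in\mathcal X\times\mathcal X_{\delta_0}$ such that
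\[
\Phi(G_0+h,\,T_0+\theta+\tau)=0,
\]
and $(h,\tau)\to0$ as $\theta\to0$. By~\eqref{cutoff}, we may take $\theta=\chi_\delta(T-T_0)$ with $\delta<\delta_0$ small. Put $G=G_0+h$ and $\tilde T=T_0+\theta+\tau$. These tensors are $C^4$, and $\tilde T=T$ on $M_\delta$. If $\delta$ is small enough, then~\eqref{close} and~\eqref{Poincare} hold, and $H(G)G_\dM-\II(G)$ is definite in the case $i=2$.

By Lemma~\ref{lem_Bianchi}, the field $W(G,\tilde T)$ lies in the kernel of $J_{G,\tilde T}$. It vanishes on $\partial M_\epsilon$, hence everywhere by Step~1. Consequently, $\Ric(G)=\tilde T$. In particular, $G$ solves~\eqref{PRC} and~\eqref{BVP} on $M_\delta$, and it is smooth on $M_{\delta/2}$ by Lemma~\ref{lem_reg}. The equality $\mathcal C(G)=0$ means that $G_\dM=e^{2u}R$. This proves part~1.

If $i=2$, the Gauss equation and~\eqref{conf} turn $\mathcal B_2(G)=0$ into
\[
-2(m-1)\Delta_Ru-(m-1)(m-2)|du|_R^2+u=0.
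\]
We find $u\le0$ at a maximum point of $u$ and $u\ge0$ at a minimum point. Hence $u=0$ and $G_\dM=R$.
\end{proof}

\begin{remark}
The importance of the tensor $(\tr_RS)R-S$ for Dirichlet data is known from the theory of Einstein metrics; see~\cite{A08,Wit} and, in the Lorentzian setting, \cite{AA}. Replacing $u=0$ with an invertible elliptic equation for $u$ avoids a loss of derivatives in a way reminiscent of M.~G\"unther's treatment of isometric embeddings~\cite{Gun}. The argument showing that $W$ vanishes is of the kind used in~\cite{A08,Delay}.
\end{remark}

One cannot take $\eta=0$ in Theorem~\ref{thm_smooth}, whatever $T$ and $R$ may be. Indeed, $\Lambda>0$ is an open condition on $S$, while the following holds. For nonexistence in the smooth Cauchy problem for Einstein metrics, see~\cite{AMM}.

\begin{proposition}\label{prop_meagre}
Let $n\ge3$, let $\dM$ be compact, and let $T$ be regular on $\dM$. Fix $R$ and a smooth function $H$ on $\dM$. In the space $\{S\,|\,\tr_RS=H\}$ with the $C^\infty$ topology, the tensors $S$ for which~\eqref{PRC}--\eqref{BC} has a smooth solution near $\dM$ form a set of first category.
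\end{proposition}

\begin{proof}
For large $j\in\mathbb N$, consider the solutions of~\eqref{PRC} on $M_{1/j}$ with $G_\dM=R$, $H(G)=H$ and $\|G\|_{C^3}+\|G^{-1}\|_{C^0}\le j$. They solve~\eqref{BVP} with $i=1$. By Lemma~\ref{lem_reg}, their second fundamental forms are bounded in every $C^l$ and thus form a relatively compact set. Such a set is nowhere dense, because the Fr\'echet space of trace-free tensors is infinite-dimensional when $m\ge2$. Every solution near $\dM$ with the given $R$ and $H$ is accounted for by some~$j$.
\end{proof}

We turn to the third question. In contrast with the Einstein case~\cite{AH,Biq}, no diffeomorphism appears in the answer, since $T$ fixes the gauge.

\begin{theorem}\label{thm_uniq}
Let $M$ be connected. Suppose $T$ is nondegenerate on $M$ and regular on a nonempty open set $V\subset\dM$. If $\Ric(G)=\Ric(\tilde G)=T$ on $M$, while $G_\dM=\tilde G_\dM$ and $\II(G)=\II(\tilde G)$ on $V$, then $G=\tilde G$.
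\end{theorem}

\begin{proof}
Theorem~\ref{thm_nec} and Lemma~\ref{lem_Bianchi} show that both metrics satisfy~\eqref{jet} on $V$. By Lemma~\ref{lem_jet}, the difference $v=G-\tilde G$ vanishes there together with its first derivatives. Subtracting the equations $E(G,T)=0$ and $E(\tilde G,T)=0$ in the form~\eqref{E_coord}, we obtain $|\Delta_Gv|\le C(|v|+|\nabla v|)$ locally. Unique continuation gives $v=0$.
\end{proof}

\begin{remark}
Consider the data of~\cite{P13}:
\[
T=\phi_0(r)\,dr^2+\sum_j\phi_j(r)\,dq_j^2,\qquad R=\sum_j\alpha_j^2\,dq_j^2,\qquad S=\sum_j\eta_j\,dq_j^2,
\]
with constant $\alpha_j$ and $\eta_j$. They are tangentially analytic. If $T$ is nondegenerate, it is regular, and
\[
\Lambda=\frac{|\phi_0(0)|}{\phi_0(0)}\bigg(\sum_j\frac{\phi_j(0)}{\alpha_j^2}+2\sum_{j<l}\frac{\eta_j\eta_l}{\alpha_j^2\alpha_l^2}\bigg).
\]
So $\Lambda>0$ is the criterion found in~\cite{P13}. By Theorem~\ref{thm_uniq}, any local solution is invariant under small translations in $q$ and under the reflections $q_j\mapsto-q_j$. It is therefore automatically of type~$\mathcal A$.
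\end{remark}

\section{The Dirichlet problem}\label{sec_Dir}

We now prescribe the induced metric alone. Here is our second main result.

\begin{theorem}\label{thm_Dir}
Let $n\ge3$, let $\dM$ be compact, and let $T$ be regular on $\dM$. If $n=3$, assume that $\sigma=1$. Then, for every Riemannian metric $R$ on $\dM$, there is a smooth metric $G$ on a neighborhood of $\dM$ such that $\Ric(G)=T$ and $G_\dM=R$.
\end{theorem}

In view of Theorem~\ref{thm_smooth}, we need a tensor $S$ such that $\Lambda>0$ and $P=(\tr_RS)R-S$ is definite. The tensor $P$ determines $S$, and a short computation gives
\begin{align}\label{PS}
S=\frac{\tr_RP}{m-1}R-P,\qquad\omega=-\Div_RP,\qquad|S|_R^2-(\tr_RS)^2=\kappa(P),
\end{align}
where
\[
\kappa(P)=|P|_R^2-\frac{(\tr_RP)^2}{m-1}.
\]
If $\sigma=1$, a large multiple of $R$ will do. If $\sigma=-1$, as happens for negative-definite $T$, we need the following statement.

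\begin{proposition}\label{prop_P}
Every closed Riemannian manifold $(\Sigma,R)$ of dimension $m\ge3$ carries a smooth positive-definite tensor $P$ with $\Div_RP=0$ and $\kappa(P)>0$ everywhere.
\end{proposition}

We identify covariant tensors, contravariant tensors and endomorphisms by means of $R$. The symbol $\|\cdot\|$ will denote the pointwise operator norm. The proof rests on two lemmas. The first supplies the Mikado flows of S.~Daneri and L.~Sz\'ekelyhidi~\cite{DS}, in two copies for each direction.

\begin{lemma}\label{lem_Mikado}
Let $m\ge3$ and $w_1,\ldots,w_l\in\mathbb Z^m\setminus\{0\}$. There are smooth nonnegative functions $\rho_1,\tilde\rho_1,\ldots,\rho_l,\tilde\rho_l$ on $\mathbb R^m/\mathbb Z^m$ with mean $1$ and pairwise disjoint supports such that $w_k\cdot\nabla\rho_k=w_k\cdot\nabla\tilde\rho_k=0$.
\end{lemma}

\begin{proof}
Choose successively $2l$ disjoint closed geodesics of the torus, two parallel to each $w_k$. This is possible because, at each stage, the forbidden base points lie in finitely many translates of subtori of dimension at most~$2$. Take normalized bump functions of the distances to these geodesics.
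\end{proof}

\begin{lemma}\label{lem_corr}
Let $Y_\lambda$, $\lambda\in\mathbb N$, be smooth symmetric tensors on $\Sigma$. Suppose $Y_\lambda\to0$ as distributions and $\Div Y_\lambda$ is uniformly bounded. Then there are smooth symmetric tensors $\tilde Y_\lambda$ such that $\Div\tilde Y_\lambda=\Div Y_\lambda$ and $\tilde Y_\lambda\to0$ uniformly.
\end{lemma}

\begin{proof}
The operator $X\mapsto\Div\mathcal L_XR$ is elliptic and self-adjoint. Its kernel consists of the Killing fields, to which $\Div Y_\lambda$ is orthogonal. Let $X_\lambda$ be the solution of $\Div\mathcal L_{X_\lambda}R=\Div Y_\lambda$ orthogonal to the kernel. The sequence $X_\lambda$ is bounded in $W^{2,p}$ for every finite $p>m$, hence relatively compact in $C^1$. Each limit point lies in the kernel and is orthogonal to it. Thus $X_\lambda\to0$ in $C^1$, and we set $\tilde Y_\lambda=\mathcal L_{X_\lambda}R$.
\end{proof}

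\begin{proof}[Proof of Proposition~\ref{prop_P}]
We split $2R$ into a tensor $A$ of low rank and a remainder. Then, one chart at a time, we replace the remainder by a tensor of rank at most one, up to a small error and without changing its divergence.

\smallskip\noindent\emph{Step 1: the splitting.}
There is a smooth tensor $A\ge0$ with trace $1$ and rank at most $m-2$ everywhere. Indeed, if $m=3$, the Euler characteristic of each component of $\Sigma$ vanishes, and we take $A=X\otimes X$ for a unit vector field $X$. If $m\ge4$, we choose a field $X_1$ with finitely many zeros and a field $X_2$ that does not vanish at them, and we divide $X_1\otimes X_1+X_2\otimes X_2$ by its trace.

For $x\in\Sigma$, define
\[
O_x=\Big\{v\in T_x\Sigma\,\Big|\,\langle Av,v\rangle>\frac{|v|^2}{2m}\Big\},\qquad D_x=\{v\otimes v\,|\,v\in O_x\}\cup\{0\}.
\]
Let $\hat D_x$ be the set of finite sums of elements of $D_x$. We claim that $2R-A\in\hat D_x$. Let $e_j$ be orthonormal eigenvectors of $A$ with eigenvalues $a_j\in[0,1]$. Then $2R-A$ is the average of $v\otimes v$ over the $2^m$ vectors $v=\sum_j\pm\sqrt{2-a_j}\,e_j$. These vectors lie in $O_x$, since $|v|^2=2m-1$ and $\langle Av,v\rangle=\sum_ja_j(2-a_j)\ge1$.

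\smallskip\noindent\emph{Step 2: there is $\eta>0$ such that}
\begin{align}\label{margin}
\kappa(A(x)+F+Z)>0\qquad\text{whenever }x\in\Sigma,\ F\in D_x,\ \|Z\|\le2\eta.
\end{align}
Consider the compact set of tensors $B=tA(x)+v\otimes v$ with $x\in\Sigma$, $t\ge0$, $t+|v|^2=1$ and $\langle Av,v\rangle\ge|v|^2/(2m)$. Such a $B$ is nonnegative, has trace $1$, and has rank at most $m-1$. By the Cauchy--Schwarz inequality, $\kappa(B)\ge0$, with equality only if $B=\frac1{m-1}\Pi$ for an orthogonal projection $\Pi$ of rank $m-1$. Suppose equality holds. Counting ranks, we see that $t>0$ and $v\ne0$. Since $v\otimes v\le B$, the vector $v$ lies in the range of $\Pi$. Then $v$ is an eigenvector of $tA=B-v\otimes v$, and $tA$ has $m-2$ independent eigenvectors orthogonal to $v$ with eigenvalue $\frac1{m-1}$. The bound on the rank of $A$ forces $Av=0$, a contradiction.

Thus $\kappa>0$ on our compact set and on its closed $2\eta$-neighborhood for some $\eta>0$. Since $A(x)+F$ is an element of the set multiplied by $1+\tr F\ge1$, homogeneity gives~\eqref{margin}.

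\smallskip\noindent\emph{Step 3: the induction.}
Cover $\Sigma$ by compact sets $K_1,\ldots,K_p$, with $K_j$ contained in a coordinate patch $U_j$. We show that, for each $j=0,\ldots,p$, there are smooth symmetric tensors $F$, $Q$ and $Z$ such that:
\begin{enumerate}
\item[(a)] $\Div(A+F+Q+Z)=0$ and $\sup\|Z\|<\eta$;
\item[(b)] $F(x)\in D_x$ and $Q(x)\in\hat D_x$, and at least one of them is zero, for every $x$;
\item[(c)] $Q=0$ on $K_1\cup\cdots\cup K_j$.
\end{enumerate}
For $j=0$, take $F=Z=0$ and $Q=2R-A$. Suppose $F$, $Q$ and $Z$ have been found for $j-1$. Choose $\chi,\psi\in C_c^\infty(U_j)$ with values in $[0,1]$ so that $\chi=1$ on $K_j$ and $\psi=1$ on the support of $\chi$. We regard integer vectors as vector fields on $U_j$ with constant components.

Given $\gamma>0$, there is a tensor
\[
B=\sum_{k=1}^lb_k\,w_k\otimes w_k,\qquad w_k\in\mathbb Z^m\setminus\{0\},\quad0\le b_k\in C_c^\infty(U_j),
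\]
such that $\|B-\psi Q\|<\gamma$ on $\Sigma$ and
\begin{align}\label{supp}
b_k(x)>0\quad\Longrightarrow\quad Q(x)\ne0\ \text{ and }\ w_k\in O_x.
\end{align}
To see this, let $y\in\Sigma$. If $(\psi Q)(y)=0$, put $B_y=0$. Otherwise, write $(\psi Q)(y)$ as a sum of terms $v\otimes v$ with $v\in O_y$, and replace each $v$ with a nearby rational vector in the open cone $O_y$. This gives a tensor $B_y$ with constant components. In either case, $\|B_y-\psi Q\|<\gamma$ on a neighborhood of $y$. In the second case, we shrink the neighborhood so that it lies in $U_j$, the tensor $Q$ does not vanish on it, and the chosen vectors remain in $O_x$. Gluing finitely many $B_y$ with a partition of unity and clearing denominators, we obtain $B$.

With the functions from Lemma~\ref{lem_Mikado} and $\lambda\in\mathbb N$, define
\begin{align*}
F^+&=F+\chi\sum_kb_k\,\rho_k(\lambda x)\,w_k\otimes w_k,\\
Q^+&=(1-\psi)Q+(1-\chi)\sum_kb_k\,\tilde\rho_k(\lambda x)\,w_k\otimes w_k.
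\end{align*}
Let us check (b). Clearly, $Q^+(x)\in\hat D_x$. At a point where $Q=0$, all the $b_k$ vanish by~\eqref{supp}, so $F^+=F$ and $Q^+=0$. At a point where $Q\ne0$, we have $F=0$, and at most one $\rho_k(\lambda x)$ is nonzero. Hence $F^+(x)\in D_x$. If, moreover, $F^+(x)\ne0$, then $\psi(x)=1$ and all the $\tilde\rho_k(\lambda x)$ vanish, so $Q^+(x)=0$. Property (c) holds because $Q^+$ vanishes on $K_j$ and wherever $Q$ does.

To obtain (a), write
\begin{align*}
F^++Q^+&=F+Q+(B-\psi Q)+Y_\lambda,\\
Y_\lambda&=\sum_kb_k\big(\chi\rho_k(\lambda x)+(1-\chi)\tilde\rho_k(\lambda x)-1\big)\,w_k\otimes w_k.
\end{align*}
Since $\rho_k$ and $\tilde\rho_k$ have mean $1$, the tensors $Y_\lambda$ tend to $0$ as distributions. Also, $\Div(f\,w\otimes w)=w(f)\,w+f\Div(w\otimes w)$, and $w_k$ annihilates $\rho_k(\lambda x)$ and $\tilde\rho_k(\lambda x)$. Therefore, $\Div Y_\lambda$ is bounded independently of $\lambda$. Apply Lemma~\ref{lem_corr} and set
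\[
Z^+=Z-(B-\psi Q)-\tilde Y_\lambda.
\]
Then $A+F^++Q^++Z^+$ is divergence-free. Choosing first $\gamma$ small and then $\lambda$ large, we get $\sup\|Z^+\|<\eta$. The induction is complete.

For $j=p$, we have $Q=0$. The tensor $P=A+F+Z+\eta R$ is divergence-free. It is positive-definite because $A+F\ge0$ and $\|Z\|<\eta$. Finally, $\kappa(P)>0$ by~\eqref{margin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Dir}]
On the components of $\dM$ where $\sigma=1$, put $P=R$, so that $\kappa(P)=-\frac m{m-1}$. If there are components where $\sigma=-1$, then $m\ge3$, and we take $P$ from Proposition~\ref{prop_P} on them. Thus $P$ is positive-definite and divergence-free, and $\sigma\kappa(P)<0$ on $\dM$. Let $S_\lambda$ correspond to $\lambda P$ through~\eqref{PS}. Then $\omega=0$ and
\[
\Lambda(T,R,S_\lambda)=\sigma\big(\tr_RT_\dM-\Scal(R)\big)-\lambda^2\sigma\kappa(P).
\]
This is positive on the compact manifold $\dM$ when $\lambda$ is large. Part~2 of Theorem~\ref{thm_smooth} yields the required metric.
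\end{proof}

\begin{remark}
Compactness is irrelevant for existence near a single point $o\in\dM$, which is the setting of~\cite{P13}. Suppose $n\ge3$ and $T$ is regular at $o$, with $\sigma(o)=1$ if $n=3$. In a chart, replace $T$ by $T(o)+\chi\,(T-T(o))$, where $\chi$ is a cutoff function equal to $1$ near $o$ and supported in a small half-ball. Do the same with $R$. The new data may be regarded as data on the product of $[0,1)$ and a torus, and Theorem~\ref{thm_Dir} applies to them. Hence the Dirichlet problem is solvable near $o$ for every~$R$.
\end{remark}

\section{The role of the assumptions}\label{sec_ex}

We finish with three situations in which the Dirichlet problem has no solution near $\dM$. They show that none of the hypotheses on $T$ in Theorem~\ref{thm_Dir} can be omitted.

\begin{example}[The sign in dimension three]
Let $(\Sigma,R)$ be a closed surface of curvature $-1$. On $[0,1)\times\Sigma$, take $T=-dr^2-\frac12R$. For any $S$,
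\[
\Lambda(T,R,S)=-1-2\det(R^{-1}S)-2|\omega|_R^2.
\]
By Theorem~\ref{thm_nec}, the second fundamental form of a solution would have negative determinant everywhere. Its positive eigenspaces would form a line field on $\Sigma$. This is impossible, since the Euler characteristic of $\Sigma$ is nonzero.
\end{example}

\begin{example}[Degenerate $T_\dM$]
On $[0,1)\times(\mathbb R^m/\mathbb Z^m)$, consider the nondegenerate tensor
\[
T=dr\otimes dq_1+dq_1\otimes dr+\sum_{j\ge2}dq_j^2
\]
and the metric $R=\sum_jdq_j^2$. For a solution $G$, the first equation in~\eqref{constraints} would give $\omega(\partial_{q_1})=\nu_G(r)<0$ everywhere on $\dM$. But $\omega(\partial_{q_1})$ is a sum of derivatives of periodic functions, so its integral is zero.
\end{example}

\begin{example}[Degenerate $T$]\label{ex_deg}
This obstruction is of the type discovered by DeTurck; see~\cite{D81} and~\cite[Chapter~5]{Besse}. Suppose that, in a chart centered at $o\in\dM$,
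\[
T=q_1\,dq_1^2+(1-q_1)\Big(dr^2+\sum_{j\ge2}dq_j^2\Big).
\]
This tensor is diagonal and its transverse component is nonzero at $o$, as in~\cite{P13}. For any metric $G$,
\[
(\beta_GT)_c=G^{ab}\big(\partial_aT_{bc}-\tfrac12\partial_cT_{ab}\big)-G^{ab}\Gamma(G)_{ab}^dT_{dc}.
\]
At $o$, the component with $c=1$ equals $\frac12\sum_aG^{aa}>0$. The Bianchi identity therefore rules out $\Ric(G)=T$ near $o$. Interchanging $r$ and $q_1$, we obtain the same conclusion for a tensor with nondegenerate $T_\dM$.
\end{example}

\end{document}
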